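# Non-separable Thouless pumping and the four-dimensional Hall response in time-space crystalline structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resonantly driven one-dimensional lattice acts as a two-dimensional crystal in which one coordinate is time. The Thouless pumps known for such structures are separable, so their second Chern number is built from the first Chern numbers of two independent pumps. We remove this restriction by modulating the wells and barriers in step with the orbital motion. We prove that the second Chern number and the four first Chern numbers governing spatial and temporal transport can be given arbitrary integer values. Next, we find a single-frequency drive whose band has two states per cell, vanishing first Chern numbers, and any second Chern number. No separable model has such a band with an odd second Chern number. Finally, we derive its nonlinear four-dimensional Hall response along both space and time. All displacements are established for the full one-dimensional Schrödinger equation, with error bounds.

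## I. Introduction

Resonant driving can arrange wave packets along a periodic orbit so that a stationary detector sees a lattice in time [1–3]. Doing this in every well of an optical lattice produces a two-dimensional (2D) time-space crystal [4]. Braver *et al.* [5] showed that Thouless pumping [6] can proceed along both of its directions, and suggested using it to probe the 4D quantum Hall effect [7,8]. They followed instantaneous Wannier functions on a lattice of $2\times2$ cells, within the secular approximation. A later study [9] computed second Chern numbers for a driven lattice of steep barriers. It found the structure to be separable whatever its parameters, so that the second Chern number of a nondegenerate band is a product of two first Chern numbers. Programmable tunneling among the wave packets in a single box has also been proposed [10], again at the secular level. To our knowledge, neither a non-separable pump nor a nonlinear Hall response has been derived for a time-space crystal.

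In this work, we obtain both. We first prove that a driven 1D lattice follows a 2D effective Hamiltonian whose spatial hopping is an adjustable function of the temporal coordinate (Theorems 1 and 2). We then compute the Chern numbers of this Hamiltonian and show that all five pumping invariants can be prescribed independently (Theorems 3 and 4). Finally, we construct a non-Abelian pump whose only nonzero Chern number is the second one, and prove that this number sets a transverse displacement (Theorems 5 and 6). The particle has no internal states, and the drive is a real scalar potential.

Several ingredients come from other settings. The effective model is an array of coupled wires [11]. Its gap has the structure of the 4D Dirac model [12], whose 2D descendants were studied in Ref. [13]. Non-Abelian second Chern numbers have been measured with internal atomic states [14] and appear in multicomponent systems under quasiperiodic driving [15,16]. Expressing Chern numbers as winding numbers in one dimension lower is familiar from scattering theory [17,18].

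## II. Model

We set $\hbar=2m=1$ and, as in Ref. [9], consider a lattice of delta barriers,

$$
\hat H=\hat p_x^2+\sum_j\gamma_j(t)\,\delta(x-j\ell)+\xi(x,t),\qquad \ell=\pi s. \tag{1}
$$

Well $j$ is the interval $j\ell<x<(j+1)\ell$. The wave number of the particle is close to a large integer $K$. We take the driving frequency $\omega=2K$, so a round trip in a well lasts $s$ driving periods.

A protocol is specified by:

- bond strengths $b_j(\theta)>0$;
- complex amplitudes $m_j(\theta)$;
- a complex hopping profile $f(y)$ that has zero mean and never vanishes.

These functions also depend on two adiabatic phases $\varphi_1,\varphi_2$. They are smooth and $2\pi$-periodic in all their arguments. The sequences $b_j,m_j$ have period $2N$ in $j$ and are evaluated at $\theta=y/q$, with $q$ a positive integer. We take $s$ to be a multiple of $4q$. With an overall strength $\varepsilon>0$, we define

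$$
g_j(y)=\varepsilon b_j|f(y)|,\qquad U_j(y)=2\varepsilon\,\mathrm{Re}(m_je^{iy})+g_j+g_{j+1}. \tag{2}
$$

The barriers, and the drive in well $j$, are

$$
\gamma_j=\frac{2K^2}{\ell\,g_j(-\omega t)},\qquad
\xi=\frac{d\Lambda_j}{dt}+U_j(x-\omega t)+U_j(-x-\omega t)-\bar U_j . \tag{3}
$$

Here $\bar U_j$ is the mean of $U_j$, and $\Lambda_j=\tfrac12(-1)^j\arg f(-\omega t)$ with a continuous branch of the argument. The drive thus consists of a staggered modulation of the well depths and of standing waves.

Resonant states are described by envelopes $F_j(y,t)$ of period $2\ell$ in $y$. The corresponding wave function in well $j$ is

$$
\Psi[F]=e^{-iK^2t-i\Lambda_j}\left[e^{iKx}F_j(x-\omega t,t)-e^{-iKx}F_j(-x-\omega t,t)\right]. \tag{4}
$$

A detector at fixed $x$ scans the envelope as time passes, so $y$ is the temporal coordinate. The ring $0\le y<2\ell$ contains $s$ temporal cells of length $2\pi$. The effective Hamiltonian is

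$$
H_{\rm eff}=-\partial_y^2+\varepsilon W,\qquad
(WF)_j=f_j\,(b_jF_{j-1}+b_{j+1}F_{j+1})+2\,\mathrm{Re}(m_je^{iy})F_j , \tag{5}
$$

where $f_j=f$ for even $j$ and $f_j=f^*$ for odd $j$. The hopping depends on $y$ because a wave packet can tunnel only when it hits a barrier, and $y$ fixes the phase of the modulation at that moment. This is what breaks separability.

**Theorem 1.** *Let the phases be fixed smooth functions of $t/T$, with $T\ge1$. Let $i\partial_tF=H_{\rm eff}F$, and let $\psi$ be the exact solution for Eq. (1) with $\psi(0)=\Psi[F](0)$. Then*

$$
\sup_{0\le t\le T}\|\psi-\Psi[F]\|\le \frac{CT}{K}\,\|F(0)\|_4 , \tag{6}
$$

*where $\|F\|_n^2=\sum_j\|F_j\|^2_{H^n}$ is the Sobolev norm and $C$ is independent of $K$ and $T$.*

The proof is given in Appendix A.

To define the invariants, we regard Eq. (5) as an operator on the infinite lattice. Its unit cell spans $2N$ wells and $q$ temporal cells, and the quasimomenta are defined by $F_{j+2N}=e^{ik_x}F_j$ and $F(y+2\pi q)=e^{ik_t}F(y)$. In all our protocols the energy $1/4$ lies in a gap. By *the band* we mean all states below this gap. We denote its projector by $P$, its rank by $r$, and its curvature by $\Omega=iP\,dP\wedge dP$. The Chern numbers are

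$$
\nu_{\mu a}=\frac1{2\pi}\int_{(\varphi_a,k_\mu)}\mathrm{Tr}\,\Omega,\qquad
C_2=\frac1{8\pi^2}\int_{(\varphi_1,k_x,\varphi_2,k_t)}\mathrm{Tr}\,\Omega\wedge\Omega , \tag{7}
$$

with $\mu=x,t$ and $a=1,2$. The order of the variables gives the orientation. A nondegenerate band of a separable structure has $\nu_{x2}=\nu_{t1}=0$ and $C_2=\nu_{x1}\nu_{t2}$ [9].

To observe pumping, we use finitely many wave packets $F^{(i)}$ that fill the band evenly. This means that their Bloch transforms are smooth and satisfy $\sum_i|F^{(i)}(k)\rangle\langle F^{(i)}(k)|=P(k)$. The Wannier functions of one unit cell are an example, and a partition of unity on the Brillouin zone supplies such packets for any band. We translate them to $j=0$, $y=\ell/2$, wrap them around the temporal ring, and prepare the states $\Psi[F^{(i)}]$.

We measure two bounded functions of the particle position. The first, $X$, is the double-well index $\lfloor j/2\rfloor$, truncated at $\pm s$. The second is $Y=\mathrm{dist}(x,2\ell\mathbb Z)/2\pi$. When $\omega t\in2\ell\mathbb Z$, a unit increase of $Y$ means that the packet arrives one driving period earlier.

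**Theorem 2.** *Advance $\varphi_a$ by $2\pi$ as a smooth function of $t/T$ whose derivatives all vanish at both ends, with $\omega T\in2\ell\mathbb Z$. Under the exact evolution with Eq. (1),*

$$
\sum_i\Delta\langle X\rangle_i=N\nu_{xa}+\delta_x,\qquad
\sum_i\Delta\langle Y\rangle_i=q\,\nu_{ta}+\delta_t , \tag{8}
$$

*where $|\delta_\mu|\le A_nT^{-n}+A(T)/s+A(T,s)/K$ for every $n$.*

Here each constant depends only on the protocol, the packets, and its indicated arguments. The errors are therefore made arbitrarily small by increasing $T$, then $s$, then $K$. The proof is given in Appendix C.

## III. Pumping

We first treat pumping in time, then pumping in space, and then combine the two. Finally, we derive the Hall response.

At fixed $k_x$, the operator $W$ is a matrix of size $L=2N$. It has the form $\mathcal W(y,y/q)$, where $\mathcal W(u,\theta)$ is $2\pi$-periodic in both arguments and has zero mean in $u$. The modes $e^{\pm iy/2}$, of energy $1/4$, are coupled by the first harmonic

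$$
M(\theta,k_x,\varphi_1,\varphi_2)=\frac1{2\pi}\int_0^{2\pi}\mathcal W(u,\theta)\,e^{-iu}\,du . \tag{9}
$$

**Lemma 1.** *Let $\mathcal W$ be any smooth Hermitian matrix function of this kind, with $\|\mathcal W\|\le B$ and $\|M^{-1}\|\le1/\lambda$. There is a constant $c(B,\lambda)>0$ with the following property. If $\varepsilon\le c$ and $\|\partial_\theta\mathcal W\|\le c\varepsilon q$, then $-\partial_y^2+\varepsilon\mathcal W(y,y/q)$ has no spectrum within $\varepsilon\lambda/2$ of $1/4$.*

The constant is independent of $L$ and $q$; see Appendix B. For small $\varepsilon$ and large $q$, the lemma lets us switch off all higher harmonics of $\mathcal W$ without closing the gap. We may then deform $M$ into its unitary polar factor $Q$, or along any other path of invertible matrices. Paths of unitary matrices have $B=2$ and $\lambda=1$, so they only require $q$ to be large and put no further restriction on $\varepsilon$.

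The Chern numbers thus depend only on the homotopy class of $M$. We will express them through the winding numbers

$$
w(R)=\frac1{2\pi i}\oint_R\mathrm{Tr}\,(dM\,M^{-1}),\qquad
w(R,R',R'')=\frac1{24\pi^2}\int_{(R,R',R'')}\mathrm{Tr}\,(dM\,M^{-1})^3 , \tag{10}
$$

taken over coordinate circles and three-tori.

### A. Thouless pumping in time

Suppose that $M$ is independent of $\theta$. After the deformation above, the Hamiltonian is $-\partial_y^2+\varepsilon(Qe^{iy}+Q^\dagger e^{-iy})$. In an eigenbasis of $Q$ it consists of $L$ shifted copies of the Mathieu operator $-\partial_y^2+2\varepsilon\cos y$, whose first gap contains $1/4$.

Write the lowest Bloch function of the Mathieu operator as $\sum_nc_n(\kappa)e^{i(\kappa+n)y}$. We choose it smooth and periodic in $\kappa$, so that $c_n(\kappa+1)=c_{n+1}(\kappa)$. The band is then spanned by the columns of

$$
\Phi_\kappa=\sum_nc_n(\kappa)\,e^{i(\kappa+n)y}Q^n,\qquad \Phi_{\kappa+1}=\Phi_\kappa Q^{-1}. \tag{11}
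$$

The band is therefore the trivial bundle over $0\le\kappa\le1$ with its ends glued by $Q$. Chern numbers do not depend on the connection, so we use $\mathcal A=-i\kappa\Gamma$, where $\Gamma=dQ\,Q^{-1}$. It respects the gluing, and a reparametrization of $\kappa$ makes it smooth at the ends without changing any integral. Since $d\Gamma=\Gamma\wedge\Gamma$, its curvature is

$$
d\mathcal A-i\mathcal A\wedge\mathcal A=-i\left[d\kappa\wedge\Gamma+\kappa(1-\kappa)\,\Gamma\wedge\Gamma\right]. \tag{12}
$$

The trace of this form is $d\kappa\wedge d\arg\det Q$. The trace of its square is $-2\kappa(1-\kappa)\,d\kappa\wedge\mathrm{Tr}\,\Gamma^3$. Integrating over $\kappa$ gives

$$
\nu_{ta}=-w(\varphi_a),\qquad \nu_{xa}=0,\qquad C_2=w(\varphi_1,k_x,\varphi_2). \tag{13}
$$

Using a unit cell with $q>1$ merely folds the interval of $\kappa$ and leaves these values unchanged.

### B. Thouless pumping in space

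Spatial transport requires a dependence on $\theta$. We consider profiles with first Fourier coefficients $\hat f_1=\hat f_{-1}=1$, and parametrize the protocol by real vectors $\mathbf d_j=(d_1,d_2,d_3)_j\neq0$:

$$
b_j=\tfrac12\left[\rho-(-1)^jd_1\right],\qquad m_j=(-1)^jd_2+id_3 . \tag{14}
$$

Physical protocols have $\rho=1$ and $|d_1|<1$. In deformations we allow any $\rho$ independent of $j$ with $|d_1|\le\rho\le1$. The matrix $M$ is tridiagonal, with $M_{jj}=m_j$ and $M_{j,j-1}=M_{j-1,j}=b_j$. Appendix B shows that

$$
M^\dagger M\ge\min_j|\mathbf d_j|^2-C\max_j|\mathbf d_{j+1}-\mathbf d_j| , \tag{15}
$$

so $M$ is invertible when $\mathbf d_j$ varies slowly with $j$.

For uniform $\mathbf d$ we have $N=1$ and

$$
M_{\mathbf d}=\begin{pmatrix}d_2+id_3&\beta\\ \beta^*&-d_2+id_3\end{pmatrix},\qquad \beta=b_1+b_0e^{-ik_x}. \tag{16}
$$

The determinant is negative, so all one-dimensional winding numbers vanish. Now let $\mathbf d$ depend on two angles $R,R'$, and let $\deg\mathbf d$ be the degree of $\mathbf d/|\mathbf d|$. Then

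$$
w(R,k_x,R')=\deg\mathbf d . \tag{17}
$$

To see this, note that $-iM_{\mathbf d}$ is a positive multiple of $v_0+i\mathbf v\cdot\boldsymbol\sigma$, where $v=(d_3,-\mathrm{Re}\,\beta,\mathrm{Im}\,\beta,-d_2)$ and $\boldsymbol\sigma$ are the Pauli matrices. The winding number is the degree of $v/|v|$. The direction $(0,1,0,0)$ is attained exactly when $k_x=\pi$ and $\mathbf d$ points along $(-1,0,0)$. There the determinant of $(v,\partial_Rv,\partial_{k_x}v,\partial_{R'}v)$ equals $b_0\,\mathbf d\cdot(\partial_R\mathbf d\times\partial_{R'}\mathbf d)$, with $b_0>0$. After a small perturbation that makes these points regular, counting them with signs proves Eq. (17).

A convenient map of degree one is

$$
\mathbf D(R,R')=\big(S(R),\;1-\cos R-\cos R',\;\sin R'\big). \tag{18}
$$

Here $S(R)$ is $\sin R$ times a smooth positive periodic function, chosen so that $|S|\le1$ everywhere and $S=\pm1$ near $R=\pm\pi/2$. The degree is found from the single point $R=R'=0$ at which $\mathbf D$ points along $(0,-1,0)$. By Hopf's theorem, maps from the two-torus to the sphere with equal degree are homotopic.

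Take any $\mathbf d$ of degree $n$ and two integers $l_x,l_t$. We let the second argument of $\mathbf d$ wind across the unit cell:

$$
\mathbf d_j=\mathbf d(\varphi_1,\vartheta_j),\qquad \vartheta_j=l_t\,\frac yq+\pi l_x\,\frac jN . \tag{19}
$$

For small $\varepsilon$ and large $N$ and $q$, we claim that

$$
r=2Nq,\qquad \nu_{x1}=-n\,l_t . \tag{20}
$$

If $l_x=0$, then $N=1$ suffices.

We deform $\mathbf d$ into $\mathbf D(\varphi_1,n\vartheta)$ and then lower $\rho$ to $|d_1|$. The gap stays open by Eq. (15) and Lemma 1. The result is a dimerized pump of the Rice–Mele type [19]. We place the Bloch phase $e^{ik_x}$ on the bond $j=0$ and consider the two halves of the cycle.

- For $0\le\varphi_1\le\pi$, the even bonds vanish. The projector is independent of $k_x$ and contributes nothing to $\nu_{x1}$.
- For $\pi\le\varphi_1\le2\pi$, the odd bonds vanish. Hence $P(k_x)=e^{-ik_x\Pi}P(0)e^{ik_x\Pi}$, where $\Pi$ projects on well $0$. This gives $i\,\mathrm{Tr}\,P[\partial_{\varphi_1}P,\partial_{k_x}P]=\partial_{\varphi_1}\mathrm{Tr}\,\Pi P$.

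Thus $\nu_{x1}$ is the change in the number of band states in well $0$ between $\varphi_1=\pi$ and $2\pi$. At both of these points all wells are decoupled.

At $\varphi_1=\pi$ we have $m_0=2-e^{-in\vartheta_0}$, which can be deformed to a constant. The well then holds $q$ states. The same is true of every other well, which gives $r=2Nq$.

At $\varphi_1=2\pi$ we have $m_0=-e^{-in\vartheta_0}$, so the potential is $-2\varepsilon\cos(\eta y)$ with $\eta=1-nl_t/q$. Its first gap has edges $\eta^2/4\pm\varepsilon+O(\varepsilon^2)$ and contains $1/4$ for large $q$. The potential has $q-nl_t$ periods per unit cell, so the well holds $q-nl_t$ states. This proves Eq. (20).

### C. 2D Thouless pumping

The two calculations above determine the Chern numbers of every protocol with invertible $M$.

**Theorem 3.** *Let $M$ be invertible everywhere. There is an $\varepsilon_0>0$, depending only on bounds for $\|W\|$ and $\|M^{-1}\|$, such that for $\varepsilon\le\varepsilon_0$ and sufficiently large $q$ the gap is open and*

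$$
\nu_{ta}=-w(\varphi_a),\qquad \nu_{xa}=-w(\varphi_a,k_x,\theta),\qquad C_2=w(\varphi_1,k_x,\varphi_2). \tag{21}
$$

*If the protocol is independent of $\theta$, then $q=1$ suffices.*

*Proof.* Both sides of each equation are invariant under homotopies of $M$, additive under direct sums, and zero for the identity matrix. We use the standard fact that $K^1(T^4)\cong\mathbb Z^8$ [20]. Explicitly, after adding an identity block, every unitary-valued function on the four-torus is homotopic to a direct sum of an identity block and functions of two kinds:

- scalars $e^{\pm iR}$, where $R$ is one of the four coordinates;
- maps of degree $\pm1$ from one of the four coordinate three-tori to $SU(2)$.

It remains to check Eq. (21) for these generators. Those independent of $\theta$ are covered by Eq. (13). For $e^{\pm i\theta}$, both sides vanish because nothing depends on the phases. For every $SU(2)$-valued generator, $\nu_{ta}=0$, because its restriction to a two-torus $(\varphi_a,\theta)$ is homotopic to a constant.

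The generator on $(\theta,\varphi_1,\varphi_2)$ is independent of $k_x$, so its $\nu_{xa}$ and $C_2$ vanish, as required.

The generator on $(\varphi_a,k_x,\theta)$ is independent of the other phase, so only $\nu_{xa}$ can be nonzero. It is homotopic to $M_{\mathbf d}$ with $\deg\mathbf d=\pm1$. Equations (17) and (20), with $N=l_t=1$ and $l_x=0$, give $\nu_{xa}=-w(\varphi_a,k_x,\theta)$. ∎

We can now show that the five invariants obey no relation at all.

**Theorem 4.** *For any integers $\nu_{x1},\nu_{x2},\nu_{t1},\nu_{t2}$, and $C_2$, there is a protocol with two wells per unit cell whose band has exactly these Chern numbers.*

*Proof.* Every integer three-vector is a cross product of two integer vectors, since a primitive vector can be completed to a unimodular matrix. Choose $\mathbf p,\mathbf p'\in\mathbb Z^3$ with

$$
\mathbf p\times\mathbf p'=(-\nu_{x2},\,\nu_{x1},\,C_2).
$$

With $\mathbf R=(\varphi_1,\varphi_2,\theta)$, set $\mathbf d=\tfrac12\mathbf D(\mathbf p\cdot\mathbf R,\mathbf p'\cdot\mathbf R)$. Its degrees on the tori $(\varphi_1,\theta)$, $(\varphi_2,\theta)$, and $(\varphi_1,\varphi_2)$ are $-\nu_{x1}$, $-\nu_{x2}$, and $C_2$.

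Define $b_j$ and $m_j$ by Eq. (14). Put $\alpha=-\nu_{t1}\varphi_1-\nu_{t2}\varphi_2$, multiply $m_j$ by $e^{i\alpha}$ for even $j$, and take

$$
f(y)=e^{i(y+\alpha)}+e^{-iy}+3e^{2iy}. \tag{22}
$$

This profile has zero mean and satisfies $|f|\ge1$. The resulting first harmonic is $M=\mathrm{diag}(e^{i\alpha},1)\,M_{\mathbf d}$.

Winding numbers add under matrix multiplication. The diagonal factor contributes only $w(\varphi_a)=-\nu_{ta}$. The factor $M_{\mathbf d}$ contributes only the three-dimensional windings given by Eq. (17). Theorem 3 completes the proof. ∎

By Theorem 2, a cycle of either phase can thus produce any prescribed integer displacement in the time-space plane, while $C_2$ is chosen freely.

### D. Four-dimensional Hall response

The simplest non-separable pump needs only one frequency. Let $z\approx2.405$ be the first zero of the Bessel function $J_0$, and take $f(y)=-ie^{iz\cos y}/J_1(z)$. This profile has $\hat f_0=0$ and $\hat f_{\pm1}=1$. The vanishing of the mean hopping is the familiar dynamic localization [21]. With Eq. (14) and a uniform $\mathbf d(\varphi_1,\varphi_2)$, Eq. (3) becomes, up to a constant in $\xi$,

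$$
\begin{aligned}
\gamma_j&=\frac{4K^2J_1(z)}{\varepsilon\ell\,[1-(-1)^jd_1]},\\
\xi&=(-1)^j\left[4\varepsilon d_2\cos x\cos\omega t-\tfrac12z\omega\sin\omega t\right]+4\varepsilon d_3\cos x\sin\omega t .
\end{aligned} \tag{23}
$$

The barriers now change only adiabatically.

**Theorem 5.** *For small $\varepsilon$, the band of the protocol (23) has rank two. All six of its first Chern numbers vanish, and $C_2=\deg\mathbf d$, which can be any integer. If $C_2$ is odd, the band is not a direct sum of two line bundles. It is then topologically distinct from every isolated band of a separable Hamiltonian $H_x(k_x,\varphi_1)\otimes1+1\otimes H_t(k_t,\varphi_2)$.*

*Proof.* Here $N=q=1$ and $\det Q=-1$, so the trace of Eq. (12) vanishes identically. Equations (13) and (17) give $C_2=\deg\mathbf d$. The choice $\mathbf d=\tfrac12\mathbf D(\varphi_1,n\varphi_2)$ has degree $n$.

For a line bundle on the four-torus, $C_2$ is the Pfaffian of the integer matrix of its first Chern numbers. Two line bundles with opposite first Chern numbers have equal Pfaffians, so their sum has even $C_2$.

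An isolated rank-two band of a separable Hamiltonian consists of two fixed pairs of level indices, $(i,j)$ and $(i',j')$. If $i\ne i'$ and $j\ne j'$, all four levels are nondegenerate, since a degeneracy would bring a third pair into the band. The band is then a sum of two line bundles. Otherwise it is the product of a line bundle and a rank-two bundle over a two-torus, and the latter always splits into line bundles. In both cases, vanishing first Chern numbers force $C_2$ to be even. ∎

The Pfaffian formula also shows that rank two is the smallest for which $C_2$ can be nonzero while all first Chern numbers vanish.

A uniform cycle of this pump moves nothing. In the 4D picture, varying $\varphi_1$ plays the role of an electric field, and a gradient of $\varphi_2$ plays the role of a magnetic field [7,8]. Equation (19) introduces such a gradient in an arbitrary direction of the time-space plane.

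**Theorem 6.** *Let $\mathbf d$ have degree $C_2$, and replace $\varphi_2$ by $\vartheta_j(y)$ of Eq. (19) in Eqs. (2), (3), and (14). Take $\varepsilon$ small, then $N$ large, then $q$ large. A cycle of $\varphi_1$ has $\nu_{x1}=-C_2l_t$ and $\nu_{t1}=C_2l_x$. Up to the errors in Theorem 2, the mean displacement per particle is*

$$
(\Delta X,\Delta Y)=\frac{C_2}{2}\left(-\frac{l_t}{q},\ \frac{l_x}{N}\right). \tag{24}
$$

*One may take $N=1$ if $l_x=0$, and $q=1$ if $l_t=0$.*

*Proof.* Equation (20) gives $r$ and $\nu_{x1}$. By Theorem 3, $\nu_{t1}=-w(\varphi_1)$, which we evaluate at $\theta=k_x=0$. Equation (15) allows us to deform $\mathbf d$ into $\mathbf D(-C_2\vartheta,\varphi_1)$, which has the same degree. Then

$$
M=h(\varphi_1)+i\sin\varphi_1 ,
$$

where $h$ is a Hermitian matrix on a ring of $2N$ sites.

The eigenvalues of $M$ lie in the upper half-plane for $0<\varphi_1<\pi$ and in the lower one for $\pi<\varphi_1<2\pi$. Following their arguments gives

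$$
w(\varphi_1)=\tfrac12\left[\mathrm{sig}\,h(0)-\mathrm{sig}\,h(\pi)\right],
$$

where sig is the number of positive eigenvalues minus the number of negative ones.

If a Hermitian matrix consists of a positive definite and a negative definite diagonal block, coupled arbitrarily, its signature is the difference of the block sizes. At $\varphi_1=\pi$ we have $d_2>0$ on all sites. The even and odd sites form two such blocks of equal size, so $\mathrm{sig}\,h(\pi)=0$.

At $\varphi_1=0$ we have $(d_1,d_2)=(S(R_j),-\cos R_j)$ with $R_j=-C_2\pi l_xj/N$. Near each sign change of $d_2$, we have $|d_1|=1$, so every second bond vanishes. The isolated dimers there have negative determinant and zero signature. Removing them leaves open segments on which $d_2$ has a fixed sign.

Suppose that $R_j$ increases with $j$. A segment with $d_2>0$ begins where the even bonds vanish and ends where the odd bonds vanish. It therefore has one extra even site and signature $+1$. A segment with $d_2<0$ has one extra odd site, and again signature $+1$. Both signs reverse if $R_j$ decreases. Each turn of $R_j$ thus contributes $\pm2$, which is a lattice form of the Goldstone–Wilczek charge [22].

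Hence $\mathrm{sig}\,h(0)=-2C_2l_x$ and $\nu_{t1}=C_2l_x$. Dividing Eq. (8) by $r=2Nq$ gives Eq. (24). ∎

The displacement is perpendicular to the phase gradient and has no contribution from the first Chern numbers of the uniform pump. A gradient along time has a simple meaning. For $\mathbf d=\tfrac12\mathbf D(\varphi_1,\varphi_2)$, the part of $U_j$ that depends on $\varphi_2$ is $-\varepsilon(-1)^j\cos[y-(-1)^j\varphi_2]$. Setting $\varphi_2=l_ty/q$ shifts the frequency of this standing wave to $\omega(1\mp l_t/q)$ in even and odd wells, and shifts its wave number in proportion. This detuning makes the pump carry particles along real space. Conversely, a gradient of $\varphi_2$ along the lattice makes the pump shift their arrival times.

## IV. Conclusions

We have shown that separability is not a limitation of time-space crystals. Modulating the lattice in step with the orbital motion makes tunneling depend on the temporal coordinate, and the five invariants of a 2D pump can then be chosen at will. A single-frequency drive already gives a non-Abelian band with any second Chern number. Its transverse response along space and time measures that number under the exact dynamics of a particle in one dimension.

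The results concern noninteracting particles and idealized barriers. They are asymptotic, requiring weak effective couplings, slow pumping, many temporal cells, and a highly excited orbit. We have not optimized the constants, and the choice of parameters for an experiment is left open.

## Appendix A: Accuracy of the secular approximation

In this section, we prove Theorem 1 by constructing an approximate solution that obeys the barrier conditions exactly. These conditions are continuity of $\psi$ at $x=j\ell$ and a jump of $\partial_x\psi$ equal to $\gamma_j\psi$. Below, $\partial_t$ acts at fixed $y$, and constants are independent of $K$ and $T$.

We first bound the envelope. For a large constant $c_0$, the norm $\|(H_{\rm eff}+c_0)^2F\|$ is equivalent to $\|F\|_4$. Its rate of change is at most $C\|F\|_4/T$, because the coefficients of $\partial_tW$ and their $y$ derivatives are $O(1/T)$. Grönwall's inequality gives $\|F(t)\|_4\le C\|F(0)\|_4$ for $t\le T$. Consequently $\|\partial_tF\|_2\le C\|F(0)\|_4$ as well. We normalize $\|F(0)\|_4=1$.

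In well $j$, define

$$
\psi_1=e^{-iK^2t-i\Lambda_j}\sum_\pm\pm\, e^{\pm iKx}\left[F_j(y,t)+K^{-1}R_j^\pm(x,y,t)\right]_{y=\pm x-\omega t}. \tag{A1}
$$

For the two signs, the potential $\xi-d\Lambda_j/dt$ equals

$$
V_j^\pm(x,y)=U_j(y)+U_j(y\mp2x)-\bar U_j .
$$

Its average over the well is $U_j(y)$. Since $\omega=2K$, the operator $i\partial_t-\hat H$ acts on the bracket in Eq. (A1) as

$$
i\partial_t\pm2iK\partial_x+(\partial_x\pm\partial_y)^2-V_j^\pm . \tag{A2}
$$

We cancel the terms of order one by requiring

$$
2i\,\partial_xR_j^\pm=\mp\left[\varepsilon(WF)_j-V_j^\pm F_j\right]. \tag{A3}
$$

With $\zeta_j=f_j/|f|$, we choose the initial values at $x=j\ell$ as

$$
R_j^-=0,\qquad R_j^+=i\ell g_j\,(F_j-\zeta_jF_{j-1}). \tag{A4}
$$

By Eq. (A3), the difference $R_j^+-R_j^-$ increases across the well by $i\ell[\varepsilon(WF)_j-U_jF_j]$. Equations (2) and (5) then give, at $x=(j+1)\ell$,

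$$
R_j^+-R_j^-=i\ell g_{j+1}\,(\zeta_jF_{j+1}-F_j). \tag{A5}
$$

Each $R_j^\pm$ is a linear combination of $F_{j-1},F_j,F_{j+1}$ at the same $y$, with smooth bounded coefficients. The residual of $\psi_1$ inside the wells therefore has norm $O(1/K)$.

At the barrier $x=j\ell$, we have $e^{\pm iKx}=1$. The two values of $y$ agree modulo $2\ell$, and $\zeta_j=e^{2i\Lambda_j}$ with $\Lambda_{j-1}=-\Lambda_j$. Equations (A4) and (A5) show that $\psi_1$ takes the same value on both sides:

$$
\psi_1(j\ell)=\frac{i\ell g_j}{K}\,e^{-iK^2t}G_j,\qquad G_j=e^{-i\Lambda_j}F_j-e^{-i\Lambda_{j-1}}F_{j-1}. \tag{A6}
$$

The jump of its derivative is $e^{-iK^2t}(2iKG_j+\Delta_j)$, and the first term equals $\gamma_j\psi_1(j\ell)$. The mismatch $\Delta_j$ is linear in $F$ and $\partial_yF$ in nearby wells, evaluated at $y=j\ell-\omega t$. Its coefficients are bounded and have time derivatives $O(K)$. By the Sobolev inequality, the $\ell^2$ norms of $\Delta_j$ and $d\Delta_j/dt$ are $O(1)$ and $O(K)$.

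To remove the mismatch, take a smooth cutoff $\chi$ supported in $(-1,1)$ and equal to one near the origin, and set

$$
\psi_2=e^{-iK^2t}\sum_j\frac{\Delta_j}{\gamma_j}\cos(Kx)\,\chi(x-j\ell). \tag{A7}
$$

This function is smooth across the barriers, so $\psi_1+\psi_2$ obeys both barrier conditions exactly. The amplitudes $\Delta_j/\gamma_j$ are $O(K^{-2})$, their time derivatives are $O(K^{-1})$, and $\xi=O(K)$. The terms proportional to $K^2$ cancel in $(i\partial_t+\partial_x^2)\psi_2$. Hence $\psi_2$ also has residual $O(1/K)$.

The quadratic forms of $\hat H(t)$ have the common domain $H^1(\mathbb R)$ and depend smoothly on time. They therefore generate a unitary propagator that preserves this domain [23]. Duhamel's formula, together with $\|\psi_1+\psi_2-\Psi[F]\|=O(1/K)$, now gives Eq. (6).

## Appendix B: Opening of the gap

We first prove Lemma 1. Suppose that $\psi$ is a Bloch solution with energy $1/4+\varepsilon E$, where $|E|\le\lambda/2$. Define

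$$
v=(v_+,v_-),\qquad v_\pm=\tfrac12e^{\mp iy/2}(\psi\mp2i\psi').
$$

The eigenvalue equation becomes $v'=\varepsilon\,\mathcal G(y,y/q)\,v$, with

$$
\mathcal G(u,\theta)=\begin{pmatrix}-i(\mathcal W-E)&-i(\mathcal W-E)e^{-iu}\\ i(\mathcal W-E)e^{iu}&i(\mathcal W-E)\end{pmatrix}. \tag{B1}
$$

The mean of $\mathcal G$ over $u$ is $\bar{\mathcal G}=A+iE\sigma_3$, where

$$
A=\begin{pmatrix}0&-iM\\ iM^\dagger&0\end{pmatrix}
$$

is Hermitian and satisfies $|Av|\ge\lambda|v|$. Consequently,

$$
\langle v,(A\bar{\mathcal G}+\bar{\mathcal G}^\dagger A)v\rangle\ge2|Av|\,\big(|Av|-|E||v|\big)\ge\lambda^2|v|^2 . \tag{B2}
$$

Let $Z(u,\theta)$ be the primitive in $u$, vanishing at $u=0$, of $A(\mathcal G-\bar{\mathcal G})+(\mathcal G-\bar{\mathcal G})^\dagger A$. It is periodic in both arguments. We have $\|Z\|\le C$ and $\|\partial_\theta Z\|,\|\partial_\theta A\|\le C\|\partial_\theta\mathcal W\|$, where $C$ depends only on $B$ and $\lambda$. Subtracting $\varepsilon Z$ from $A$ cancels the oscillating terms at first order, and for $\varepsilon\le1$ we obtain

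$$
\frac{d}{dy}\langle v,(A-\varepsilon Z)v\rangle\ge\left[\varepsilon\lambda^2-C\varepsilon^2-\frac Cq\|\partial_\theta\mathcal W\|\right]|v|^2 . \tag{B3}
$$

The bracket is positive when the constant $c$ in the lemma is small. However, the function being differentiated has period $2\pi q$, because both components of $v$ acquire the same phase over this distance. Hence $v=0$, which proves the lemma.

We now prove Eq. (15), working on the infinite chain so that the bound holds for every $k_x$. Let $\delta=\max_j|\mathbf d_{j+1}-\mathbf d_j|$. Write $M=\mathcal B+m$, where $\mathcal B$ is the hopping part and $m$ is diagonal. Since $b_j\ge0$, the inequality $2|\psi_{j-1}\psi_{j+1}|\le|\psi_{j-1}|^2+|\psi_{j+1}|^2$ gives

$$
\|\mathcal B\psi\|^2\ge\sum_j\left[b_j(b_j-b_{j-1})+b_{j+1}(b_{j+1}-b_{j+2})\right]|\psi_j|^2 . \tag{B4}
$$

The bracket equals $(b_{j+1}-b_j)^2+O(\delta)=d_1^2+O(\delta)$. The nonzero entries of $\mathcal Bm+m^\dagger\mathcal B$ are $b_{j+1}(m_{j+1}+m_j^*)=O(\delta)$ and their conjugates. Finally, $|m_j|^2=d_2^2+d_3^2$. Adding these three contributions to $M^\dagger M$ proves Eq. (15).

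## Appendix C: Adiabatic transport

In this section, we prove Theorem 2. We begin with the effective dynamics on the infinite lattice, where positions in units of the unit cell are $R_x=\lfloor j/2\rfloor/N$ and $R_t=y/2\pi q$. We use the Bloch Hamiltonian $H(k)=e^{-ik\cdot R}H_{\rm eff}e^{ik\cdot R}$ acting on periodic functions. This choice changes $\mathrm{Tr}\,\Omega$ only by an exact form.

Let $\mathcal P(k,t)$ be the result of evolving the initial projector with $H(k)$. The equation $\partial_t\mathcal P=-i[H,\mathcal P]$ implies

$$
i\,\mathrm{Tr}\,\mathcal P[\partial_t\mathcal P,\partial_{k_\mu}\mathcal P]=\mathrm{Tr}\,\mathcal P\,\partial_{k_\mu}H-\partial_{k_\mu}\mathrm{Tr}\,\mathcal PH .
$$

The last term integrates to zero over the Brillouin zone, and the first one is the total velocity of the packets. Therefore

$$
\sum_i\Delta\langle R_\mu\rangle_i=\int\frac{d^2k}{(2\pi)^2}\int_0^Tdt\;i\,\mathrm{Tr}\,\mathcal P[\partial_t\mathcal P,\partial_{k_\mu}\mathcal P]. \tag{C1}
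$$

We use the adiabatic theorem in the following form [24]. For a smooth family with a fixed domain and a uniform gap, $\|\mathcal P-P\|=O(1/T)$ throughout the cycle. If all derivatives of the family vanish at both ends, then $\|\mathcal P-P\|=O(T^{-n})$ at $t=T$ for every $n$. The bounds are uniform over the compact Brillouin zone. In addition, Duhamel's formula and the Sobolev bound of Appendix A give $\|\partial_k\mathcal P\|=O(T)$.

We close the path by interpolating linearly from $\mathcal P(k,T)$ to $P$ and taking the spectral projector of the interpolant for eigenvalues above $1/2$. This adds $O(T^{1-n})$ to the curvature integral. The closed family stays within distance less than one of the instantaneous family $P$, so it has the same Chern number. Hence Eq. (C1) equals $\nu_{\mu a}+O(T^{-n})$ for every $n$.

We next pass to the temporal ring. The solution on the ring is the periodization of the solution on the infinite lattice. The latter has a smooth Bloch transform, so at fixed $T$ it decays faster than any power of the distance from $(j,y)=(0,\ell/2)$. Periodization, the truncation of $X$, and the replacement of $y$ by $\mathrm{dist}(y,2\ell\mathbb Z)$ affect only the tails at distances of order $s$. Together they change the expectation values by at most $A(T)/s$.

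Finally, we return to the laboratory frame. At $t=0$ and $t=T$, the envelopes in Eq. (4) are evaluated at $\pm x$ modulo $2\ell$. A well and its mirror image cover the temporal ring once. The observable $X$ is constant in each well, and $Y$ is even and $2\ell$-periodic. The cross terms in $|\Psi[F]|^2$ contain $e^{\pm2iKx}$ and contribute $O(1/K)$ after an integration by parts. Thus the expectation values in $\Psi[F]$ agree with those in $F$ up to $O(1/K)$. Both observables are bounded by $s$, so Theorem 1 lets us replace $\Psi[F]$ by the exact wave function at a cost of $A(T,s)/K$. This proves Eq. (8).
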